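\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Gierer--Meinhardt system in $\R^3$]{The ground state of the Gierer--Meinhardt system in $\R^3$: existence, uniqueness and multi-spot patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem which determines the shape of a spot in the three-dimensional Gierer--Meinhardt model,
\[
\Delta u-u+\frac{u^2}{v}=0,\qquad \Delta v+u^2=0,\qquad u,v>0\quad\text{in }\R^3 .
\]
We classify its radial solutions. Exactly one of them tends to zero at infinity, as conjectured by Gomez, Ward and Wei, and this solution is nondegenerate in all angular modes. As a consequence we obtain spike ground states in $\R^3$, and steady states with any prescribed number of spots in every smooth bounded domain of positive Euler characteristic, for any fixed inhibitor diffusivity and small activator diffusivity.
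\end{abstract}
\maketitle

\section{Introduction}

This paper is about ground states of the Gierer--Meinhardt system, that is, solutions of
\begin{equation}\label{gm}
\left\{\begin{array}{ll}
\Delta u-u+\dfrac{u^2}{v}=0,\qquad \Delta v-\varepsilon^2v+u^2=0&\text{in }\R^n,\\[4pt]
u,v>0,\qquad u,v\to0&\text{as }|x|\to\infty .
\end{array}\right.
\end{equation}
The system was introduced in \cite{gm} as a realization of Turing's mechanism \cite{t} of pattern formation. Here $u$ is an activator, $v$ is an inhibitor, and $\varepsilon^2$ is the ratio of their diffusivities. The book \cite{ww} surveys the subject.

For small $\varepsilon$, ground states with one or several bumps were found for $n=1$ by Doelman, Gardner and Kaper \cite{dgk} and by del Pino, Kowalczyk and Chen \cite{dkc}, and for $n=2$ by del Pino, Kowalczyk and Wei \cite{dkw}. Wei and Yang \cite{wy} treated the fractional Laplacian $(-\Delta)^s$ on the line for $s\in[\frac12,1)$. In all these cases the Green function of the inhibitor diverges as $\varepsilon\to0$. Thus $v$ is almost constant across a bump, and the bump is a perturbation of the ground state of a scalar equation. Gomez, de Medeiros, Wei and Yang \cite{gmwy} also reached inhibitor orders slightly below $\frac12$, by a perturbation of the same kind.

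In $\R^3$ the Green function stays finite, and the limit profile solves the \emph{core problem}
\begin{equation}\label{core}
\Delta u-u+\frac{u^2}{v}=0,\qquad \Delta v+u^2=0,\qquad u,v>0\quad\text{in }\R^3 .
\end{equation}
This system is neither variational nor cooperative, and it contains no small parameter. The ground states of \eqref{gm} found so far for $n=3$ are of a different type. Kolokolnikov, Wei and Yang \cite{kwy} constructed solutions concentrating on large spheres, following the work of Ni and Wei \cite{nw}, and Kolokolnikov and Ren \cite{kr} studied smoke rings. The existence results of Ghergu \cite{g} require other exponents or an additional source term.

Gomez, Ward and Wei \cite{gww} developed a formal theory of three-dimensional spots, based on numerical solutions of \eqref{core} with $v\sim\mu+S/|x|$. They conjectured \cite[Conjecture 2.1]{gww} that there is a unique $S_*>0$ for which a solution with $\mu=0$ exists, and that $\mu$ is a positive concave function of $S\in(0,S_*)$. Their computations give $S_*\approx0.23865$. To our knowledge, even the existence of this solution has remained open.

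Our main results are as follows. We write $r=|x|$.

\begin{theorem}\label{th1}
Every radial $C^2$ solution of \eqref{core} satisfies
\[
u\sim c\,\frac{e^{-r}}r,\qquad v=\mu+\frac Sr+O(e^{-2r})\qquad\text{as }r\to\infty,
\]
where $c>0$, $\mu\ge0$ and $S=\int_0^\infty r^2u^2\,dr$. For each $\kappa\in[0,\infty)$ there is exactly one radial solution with $\mu=\kappa S$. It depends smoothly on $\kappa$, and $S\to0$ as $\kappa\to\infty$. In particular, \eqref{core} has exactly one radial solution $(u_*,v_*)$ which tends to zero at infinity.
\end{theorem}

\begin{theorem}\label{th2}
Let $w_*=u_*/v_*$, and let $(\phi,\psi)$ solve
\begin{equation}\label{lin}
\Delta\phi-\phi+2w_*\phi-w_*^2\psi=0,\qquad \Delta\psi+2u_*\phi=0\quad\text{in }\R^3 .
\end{equation}
Assume that $\phi$ is bounded and that $\psi-b\cdot x\to0$ at infinity for some $b\in\R^3$. Then $b=0$ and $(\phi,\psi)=(a\cdot\nabla u_*,a\cdot\nabla v_*)$ for some $a\in\R^3$.
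\end{theorem}

The case $b=0$ is nondegeneracy. The conclusion $b=0$ means that a spot cannot rest in a gradient of the inhibitor, and this is what determines the positions of spots. Let $\Omega\subset\R^3$ be a smooth bounded domain, fix $D>0$, and consider the steady state problem of \cite{gww},
\begin{equation}\label{dom}
\left\{\begin{array}{ll}
\varepsilon^2\Delta A-A+\dfrac{A^2}{H}=0,\qquad D\Delta H-H+\varepsilon^{-2}A^2=0&\text{in }\Omega,\\[4pt]
\partial_\nu A=\partial_\nu H=0&\text{on }\partial\Omega .
\end{array}\right.
\end{equation}
Let $G$ be the Neumann Green function of $-\Delta+D^{-1}$ in $\Omega$. The function
\[
R(x,\xi)=G(x,\xi)-\frac{\cosh(|x-\xi|/\sqrt D)}{4\pi|x-\xi|}
\]
is smooth in $\Omega\times\Omega$. On the set $\mathcal F_N$ of $N$-tuples of distinct points of $\Omega$ we put
\[
\Xi(\xi)=\sum_iR(\xi_i,\xi_i)+\sum_{i\ne j}G(\xi_i,\xi_j).
\]

\begin{theorem}\label{th3}
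{\rm(a)} For $n=3$ and all small $\varepsilon>0$, problem \eqref{gm} has a radial solution equal to $(u_*,v_*)+O(\varepsilon)$, uniformly in $\R^3$.

{\rm(b)} Let $\mathcal O\Subset\mathcal F_N$ be open, with $\nabla\Xi\neq0$ on $\partial\mathcal O$ and $\deg(\nabla\Xi,\mathcal O,0)\ne0$. For all small $\varepsilon>0$, problem \eqref{dom} has a positive solution
\[
(A,H)(x)=D\sum_{i=1}^N(u_*,v_*)\Big(\frac{x-\xi_i^\varepsilon}{\varepsilon}\Big)+O(\varepsilon)\quad\text{uniformly in }\Omega,
\]
where $\xi^\varepsilon\in\mathcal O$ and $\nabla\Xi(\xi^\varepsilon)=O(\varepsilon)$.

{\rm(c)} Such a set $\mathcal O$ exists if the Euler characteristic $\chi$ of $\Omega$ satisfies
\[
\chi(\chi+1)\cdots(\chi+N-1)\ne0 .
\]
In particular it exists for every $N$ if $\Omega$ is contractible.
\end{theorem}

\noindent{\bf Remark.} Theorem \ref{th1} proves the existence and uniqueness asserted in the conjecture of \cite{gww}. It also gives a solution with $\mu>0$ for each $S\in(0,S_*)$. We do not prove that $S$ is monotone in $\kappa$, nor the concavity of $\mu$, and we do not study stability.

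\medskip

The proof rests on three observations. First, $u/v$ is decreasing for every radial solution. Second, the radial linearized equations, written for two Wronskians, form a negative feedback system of two Sturm--Liouville operators. The cube of $ru$ is a supersolution for the only one of them whose sign is in doubt. Third, such a system has no kernel when both operators are positive.

The passage to Wronskians is a Darboux--Crum transformation \cite{c}. The third observation is an elementary form of an idea from the theory of oscillation kernels \cite{gk} and cyclic feedback systems \cite{ms}. Deducing uniqueness from nondegeneracy by continuation follows Frank and Lenzmann \cite{fl}, and the reduction in Section 8 is of the Lyapunov--Schmidt type used in \cite{dkw,wy}. The nonradial modes require some explicit constants, all of which can be checked by hand.

Section 2 collects elementary facts, and Section 3 reduces Theorems \ref{th1} and \ref{th2} to a statement about linear ordinary differential equations. Sections 4 and 5 contain the a priori estimates. Theorem \ref{th2} is proved in Section 6, Theorem \ref{th1} in Section 7, and Theorem \ref{th3} in Sections 8 and 9. The Appendix contains four elementary inequalities.

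\section{Preliminaries}

In Sections 2--6, $(u,v)$ is an arbitrary radial solution of \eqref{core}. Both components are even analytic functions of $r$. We set
\[
z=ru,\qquad y=rv,\qquad w=\frac uv=\frac zy,\qquad P=\frac{z'}z,\qquad h=\frac{y'}y .
\]
Then $z(0)=y(0)=0$ and
\begin{equation}\label{ode}
z''=(1-w)z,\qquad y''=-\frac{z^2}r=-uz,\qquad w'=w(P-h).
\end{equation}
We also use
\[
E=z'^2-z^2+\tfrac23wz^2,\qquad e=\frac E{z^2}=P^2-1+\tfrac23w,\qquad M(r)=\int_0^rz^2 .
\]
Differentiation gives
\begin{gather}
E'=-\tfrac23wz^2h,\qquad (y^2w')'=zy\,(1-w+uw),\label{EW}\\
P'=1-w-P^2=-\tfrac13w-e=-\tfrac12(1-P^2)-\tfrac32e.\label{P}
\end{gather}

\begin{lemma}\label{pre}
We have $y'>0$ and $E>0$, and $P$ decreases from $+\infty$ to $-1$. Moreover $z\sim ce^{-r}$ with $c>0$, and for some $\mu\ge0$
\begin{equation}\label{y}
y(r)=\mu r+\int_0^\infty\min\{1,r/t\}z(t)^2\,dt,\qquad y-ry'=M .
\end{equation}
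In particular $v'<0$ and $h<1/r$. With $S=M(\infty)$,
\begin{equation}\label{poh}
\int_0^\infty z'^2=S-\frac23\int_0^\infty\frac My\,wz^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $y$ is positive and strictly concave. So $y'$ decreases to a limit $\mu\ge0$, and \eqref{y} follows. Since $\int z^2/r<\infty$, we have $\liminf_{r\to\infty}z=0$. As $E$ is strictly decreasing and $E\ge-z^2$, we get $E>0$. By \eqref{P}, $P'<0$, and $P$ must become negative. Hence $z$ and $w$ decay exponentially, and \eqref{ode} gives $z\sim ce^{-r}$ and $P\to-1$. Finally, \eqref{poh} is the identity $\int E=-\int rE'$.
\end{proof}

This proves the first assertion of Theorem \ref{th1}. Let $r_0$ be the zero of $P$. The subscript $0$ will denote values at $r_0$. From $e>0$ we get
\begin{equation}\label{tail}
w_0>\tfrac32,\qquad w'<0\quad\text{and}\quad P\le-\tanh\frac{r-r_0}2\quad\text{for }r\ge r_0 .
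\end{equation}

The next lemma will be used in every angular mode.

\begin{lemma}\label{sign}
Let $\rho_i,c_i>0$ and $d_i\ge0$ be smooth on an interval $(a,b)$. There is no solution of
\[
(\rho_1x_1')'=d_1x_1+c_1x_2,\qquad(\rho_2x_2')'=d_2x_2-c_2x_1
\]
with both of the following properties.
\begin{itemize}
\item[(i)] Near each endpoint, at least one of $x_1,x_2$ has no zeros.
\item[(ii)] The functions $Q_i=\rho_ix_ix_i'$ satisfy $\limsup_{r\to a}Q_i\ge0\ge\liminf_{r\to b}Q_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $Q_1$ is strictly increasing on each component of $I_1=\{x_1x_2>0\}$, and $Q_2$ is strictly increasing on each component of $I_2=\{x_1x_2<0\}$.

Suppose that $Q_1>0$ at a point of $I_1$. By (ii), the component of this point ends at some $t<b$. There $Q_1>0$, so $x_1(t)\neq0=x_2(t)$. Say $x_1,x_2>0$ before $t$. Then $x_2'(t)\le0$ and $(\rho_2x_2')'(t)<0$. Hence the points just after $t$ lie in $I_2$ and have $Q_2>0$. In the same way, this component of $I_2$ ends at a zero of $x_1$, and is followed by a component of $I_1$ on which $Q_1>0$. Continuing, we find an increasing sequence of zeros, alternately of $x_2$ and $x_1$. It cannot accumulate at $b$, by (i), nor inside $(a,b)$, by uniqueness for the Cauchy problem.

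Thus $Q_1\le0$ on $I_1$, and likewise $Q_2\le0$ on $I_2$. Reversing the direction of $r$ gives the opposite inequalities. By strict monotonicity, $I_1$ and $I_2$ are empty. Then $x_1x_2\equiv0$, and the equations give $x_1\equiv x_2\equiv0$, contrary to (i).
\end{proof}

\section{The scheme of the proof}

Let $\mathcal X$ be the space of continuous functions on $\R^3$ with finite norm $\sup(1+|x|)^6|u|$, and let $\mathcal X_r$ be its radial subspace. Write $\Gamma=(1-\Delta)^{-1}$ and $\mathcal Nf=(4\pi|x|)^{-1}*f$. For $\tau\in[0,1]$ and $u\in\mathcal X\setminus\{0\}$, define
\begin{equation}\label{T}
T_\tau(u)=\Gamma\Big[\frac{u^2}{V_\tau(u)}\Big],\qquad V_\tau(u)=\frac\tau{4\pi}\int_{\R^3}u^2+(1-\tau)\mathcal Nu^2 .
\end{equation}
Locally uniformly in $u$, we have $V_\tau\ge c/(1+|x|)$. The operator $\Gamma$ preserves every polynomial rate of decay and gains a derivative. Hence $T_\tau(u)$ is smooth in $(u,\tau)$, and its derivative in $u$ is compact.

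Let $\tau=\kappa/(1+\kappa)$. By \eqref{y}, the radial solutions of \eqref{core} with $\mu=\kappa S$ correspond exactly to the fixed points of $T_\tau$ in $\mathcal X_r\setminus\{0\}$, through $u\mapsto(1+\kappa)u$. At $\tau=1$ the problem is scalar. We shall show that the fixed points form a compact set and are all nondegenerate, so that their number does not depend on $\tau$.

We project the linearization of \eqref{core} on a spherical harmonic of degree $l$ and multiply by $r$. This gives
\begin{equation}\label{mode}
L_l\phi+w^2\psi=0,\qquad\psi''=\frac{l(l+1)}{r^2}\psi-2u\phi,
\end{equation}
where
\[
L_l=-\frac{d^2}{dr^2}+1-2w+\frac{l(l+1)}{r^2}.
\]
A solution is called \emph{regular} if it is $O(r^{l+1})$ at $0$. The regular solutions form a two-dimensional space, and they are analytic at $0$.

Recall that $u,w=O(e^{-r})$. By variation of constants, a solution of \eqref{mode} with at most polynomial growth satisfies
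\begin{equation}\label{asy}
\phi=(\gamma_0+o(1))e^{-r},\qquad\psi=\gamma_1r^{l+1}+\gamma_2r^{-l}+O(e^{-3r/2}),
\end{equation}
and these expansions may be differentiated. If $\gamma_0=\gamma_1=\gamma_2=0$, the solution satisfies a homogeneous Volterra equation from infinity, and therefore vanishes.

\begin{proposition}\label{key}
Let $(\phi,\psi)$ be a regular solution of \eqref{mode} with at most polynomial growth, and let $\kappa=\mu/S$.
\begin{itemize}
\item[(a)] If $l=0$ and $\gamma_1=\kappa\gamma_2$, then $\phi=\psi=0$.
\item[(b)] If $l\ge2$ and $\gamma_1=0$, then $\phi=\psi=0$.
\item[(c)] If $l=1$ and $\kappa=0$, then $(\phi,\psi)$ is a multiple of $(ru',rv')$.
\end{itemize}
\end{proposition}

Theorem \ref{th1} needs only part (a), whose proof does not use Section 5.

\section{Basic estimates}

Our first goal is the monotonicity of $w$. Since $w$ is even, analytic and nonconstant, its critical points are isolated and $0$ is one of them.

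\begin{lemma}\label{over}
Let $0\le r_2<r_1$ be consecutive critical points of $w$, with $w(r_1)>w(r_2)$ and $w(r_1)>\frac32$. Then $u(r_2)\ge1-1/w(r_1)$.
\end{lemma}

\begin{proof}
Subscripts $1$ and $2$ denote values at $r_1$ and $r_2$. On $[r_2,r_1]$ we have $z'\ge wy'>0$, with equality in the first inequality at the endpoints. So $Q=E-w_2^2y'^2$ satisfies
\[
Q_1-Q_2\ge z_1^2(\tfrac23w_1-1)-z_2^2(\tfrac23w_2-1)\ge(z_1^2-z_2^2)(\tfrac23w_1-1)>0 .
\]
On the other hand, since $v$ decreases and $w$ increases,
\[
Q'=2wzy'\,(w_2^2v-\tfrac13w)\le2wzy'\,w_2(u_2-\tfrac13).
\]
Hence $u_2>\frac13$. Using $2wzy'\le(z^2)'$, we obtain $\frac23w_1-1\le w_2(u_2-\frac13)$.

Since $w'>0$ just after $r_2$, \eqref{EW} gives $w_2(1-u_2)\le1$. If $u_2<1-1/w_1$, it follows that
\[
w_2(u_2-\tfrac13)\le\frac{2}{3(1-u_2)}-1<\tfrac23w_1-1,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{mono}
We have $w'<0$ on $(0,\infty)$.
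\end{lemma}

\begin{proof}
Let $a=\max w>\frac32$ and $\omega=\sqrt{a-1}$, so that $z''+\omega^2z\ge0$. We use the function
\[
J(\vartheta)=\int_0^\pi\min\{1,\vartheta/t\}\sin^2t\,dt .
\]
By Lemma \ref{app}(a), $J'(0)>\frac98$ and $J(\vartheta)>\sin\vartheta$ on $(0,\frac\pi2]$.

Suppose that the maximum is attained at some $r_1>0$. Then $r_1<r_0$, and we may write $\omega z(r_1)=B\sin\vartheta$ and $z'(r_1)=B\cos\vartheta$, with $0<\vartheta<\frac\pi2$. By Sturm comparison,
\[
z(r)\ge\frac B\omega\sin t\qquad\text{whenever }t=\vartheta+\omega(r-r_1)\in(0,\pi).
\]
In particular $\omega r_1\ge\vartheta$, and so $\min\{1,r_1/r\}\ge\min\{1,\vartheta/t\}$. Now \eqref{y} gives
\[
y(r_1)\ge B^2\omega^{-3}J(\vartheta)>B\omega^{-2}z(r_1),
\]
that is, $B<1-1/a$. The function $z'^2+\omega^2z^2$ is nondecreasing on $[0,r_1]$. Hence $z'\le B$, and so $u\le B$, on this interval. This contradicts Lemma \ref{over} at the critical point preceding $r_1$.

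Therefore $a=w(0)$, and $z\ge u(0)\sin(\omega r)/\omega$ on $[0,\pi/\omega]$. Then $v(0)\ge\int z^2/r>\frac98u(0)^2/\omega^2$. Since $u(0)=av(0)$, we get
\[
v\le v(0)<\frac89\,\frac{a-1}{a^2}\le\frac29 .
\]
On $[\frac32,a]$ the function $(w-1)/w^2$ is at least $\min\{\frac29,(a-1)/a^2\}$. So \eqref{EW} shows that $(y^2w')'<0$ wherever $w\ge\frac32$ and $r>0$.

If $w$ had a positive critical point, we would thus have $w<\frac32$ at the first one. By \eqref{tail}, there would then be consecutive critical points $r_2<r_1$ with $w(r_2)\le\frac32<w(r_1)$. But then $u(r_2)<\frac29\cdot\frac32=\frac13<1-1/w(r_1)$, contrary to Lemma \ref{over}.
\end{proof}

The following inequality is the key to radial nondegeneracy.

\begin{lemma}\label{eph}
We have $e>Ph$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
For $r\ge r_0$ this is clear, since $e>0\ge Ph$. Put
\[
K=\frac Eh-zz'=\frac{z^2}h(e-Ph),\qquad j=\frac E{y'^2}.
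\]
From \eqref{ode} and \eqref{EW},
\[
K'=z^2(jv+w-2),\qquad j'=\frac{2uz}{y'}\Big(j-\frac w{3v}\Big).
\]
On $(0,r_0]$ we have $w>\frac32$ by Lemma \ref{mono}. At any point of this interval where $jv+w\le2$, it follows that $jv<w/3$. There $j$, $v$ and $w$ all have negative derivatives, and so does $jv+w$. Hence $K'$ changes sign at most once on $(0,r_0]$, from positive to negative. Since $K(0)=0<K(r_0)$, we conclude that $K>0$.
\end{proof}

From now on $k=\pi/(2r_0)$.

\begin{lemma}\label{sine}
On $(0,r_0]$ we have $0\le P\le k\cot kr$ and $z\ge z_0\sin kr$. Moreover,
\begin{equation}\label{ray}
1+k^2\ge\frac2{r_0}\int_0^{r_0}w\sin^2kr\,dr\ge w_0,\qquad\frac12<r_0<\frac\pi{\sqrt2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $z'\sin kr-kz\cos kr$ vanishes at $0$ and at $r_0$. Its derivative $(1+k^2-w)z\sin kr$ changes sign once, from negative to positive. This gives the first two claims.

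Next, $z>0$ is the first eigenfunction of $-d^2/dr^2+1-w$ with the conditions $z(0)=z'(r_0)=0$, and the eigenvalue is $0$. Testing with $\sin kr$ gives the first part of \eqref{ray}. Since $w_0>\frac32$, we get $r_0<\pi/\sqrt2$.

Finally, \eqref{tail} gives
\begin{equation}\label{decay}
z\le z_0\cosh^{-2}\frac{r-r_0}2\quad(r\ge r_0),\qquad\text{and so}\qquad S\le(r_0+\tfrac43)z_0^2 .
\end{equation}
By \eqref{poh}, $z_0^2/r_0\le\int z'^2\le S$. Hence $r_0>\frac12$.
\end{proof}

\section{Further estimates}

The nonradial modes require a better bound for $r_0$.

\begin{lemma}\label{rad}
We have $r_0<1.9$.
\end{lemma}

\begin{proof}
Suppose that $r_0\ge1.9$, so that $k^2<0.684$. Put $k_0=\sqrt{w_0-1}$. By \eqref{ray}, $1/\sqrt2<k_0\le k$, and so $1.343<k_0r_0\le\pi/2$. Since $w$ is decreasing,
\[
z\le z_0\cos k_0(r-r_0)\ \text{ on }[0,r_0],\qquad z\ge z_0\cos k_0(r-r_0)\ \text{ on }\Big[r_0,r_0+\frac\pi{2k_0}\Big].
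\]
Let $m=M(r_0)/z_0^2$ and $\ell=r_0y'(r_0)/z_0^2$, so that $r_0h_0=\ell/(\ell+m)$. By \eqref{y} and Jensen's inequality,
\[
m\le\frac\pi{4k_0},\qquad\ell\ge\int_0^{\pi/2k_0}\frac{r_0\cos^2k_0s}{r_0+s}\,ds\ge\frac\pi{4k_0}\,\frac{k_0r_0}{k_0r_0+b},
\]
where $b=\frac\pi4-\frac1\pi<0.468$. Therefore
\[
k\ell\ge\frac{\pi^2/8}{\pi/2+b}>0.6,\qquad\frac\ell m>0.74,\qquad\frac{h_0}k=\frac2\pi\,\frac\ell{\ell+m}>0.27 .
\]

\emph{Step 1: $w_0>1.6$.} Let $x=k(r-r_0)\in[0,0.6]$. Since $-y''\le z_0^2/r_0$ for $r\ge r_0$, we have
\[
y/y_0\ge Y(x):=1+0.27(x-x^2/1.2),
\]
and $Y\le1.081$. By \eqref{EW},
\[
E(r_0)=\frac23\int_{r_0}^\infty z^3\,d\Big(-\frac1y\Big)=\frac23\int_{r_0}^\infty\Big(\frac1{y_0}-\frac1y\Big)\,d(-z^3).
\]
We insert the lower bound for $y$, integrate back by parts, and use $z\ge z_0\cos x$. This gives
\[
1-\frac3{2w_0}\ge\int_0^{0.6}\frac{Y'}{Y^2}\cos^3x\,dx\ge\frac{0.27}{1.081^2}\int_0^{0.6}\Big(1-\frac x{0.6}\Big)\Big(1-\frac32x^2\Big)dx>0.063 .
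\]
Hence $w_0>1.6$, and consequently $km\le\pi k/(4k_0)<0.84$.

\emph{Step 2.} Now let $x=k(r_0-r)$. For $0\le x\le\frac12$ we have $z\ge z_0\cos x$ and $\cos^2x\ge1-2x/\pi=r/r_0$. Thus
\[
-\frac{y''}{y_0}\ge\frac{z_0^2}{r_0y_0}=\frac{1/r_0-h_0}m\ge\frac{k^2}{0.84}\Big(\frac2\pi-\frac{h_0}k\Big).
\]
It follows that
\[
\frac y{y_0}\le1-\frac{h_0}kx-\Big(\frac2\pi-\frac{h_0}k\Big)\frac{x^2}{1.68}\le1-0.27x-0.218x^2,
\]
and therefore
\[
\frac w{w_0}\ge\frac{1-x^2/2}{1-0.27x-0.218x^2}\ge1+0.27x-0.23x^2\qquad(0\le x\le\tfrac12).
\]
For $x\ge\frac12$, monotonicity gives $w/w_0\ge1.0775$. Now \eqref{ray} yields
\[
1+k^2\ge1.6\Big(1.0775-\frac4\pi\int_0^{1/2}(0.0775-0.27x+0.23x^2)\,dx\Big)>1.69 .
\]
This contradicts $k^2<0.684$.
\end{proof}

Let $\Phi_l$ be the solution of $L_l\Phi_l=0$ with $\Phi_l\sim r^{l+1}$ at $0$. Define $r_*$ by $P(r_*)=-\frac13$. By \eqref{tail}, $r_*<1.9+\log2$.

\begin{lemma}\label{pos}
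{\rm(a)} $\Phi_2>0$ on $(0,\infty)$, and $\Phi_2'/\Phi_2\ge-2$ for large $r$.

{\rm(b)} $\Phi_1>0$ on $(0,r_*)$.
\end{lemma}

\begin{proof}
For a function $\theta$, let $F=z^2\exp\int\theta$. By \eqref{P},
\[
L_lF=\Big(\frac{l(l+1)}{r^2}-\mathcal R[\theta]\Big)F,\qquad\mathcal R[\theta]=\theta'+\theta^2+4P\theta+2P^2+1 .
\]
Suppose that $\mathcal R[\theta]\le l(l+1)/r^2$, that $\theta$ has only downward jumps, and that $F,F'\to0$ as $r\to0$. Then $\Phi_l'F-\Phi_lF'$ starts from $0$ and is nondecreasing while $\Phi_l>0$. Hence $\Phi_l>0$ and $\Phi_l'/\Phi_l\ge2P+\theta$. It remains to choose $\theta$.

(a) On $(0,r_0)$, let $t=(1+2k^2)r^2$. By Lemma \ref{rad}, $t\le r_0^2+\pi^2/2<8.55$. Take
\[
\theta=\Theta-2k\cot kr,\qquad\Theta=\frac1r\Big(3-\frac t7-\frac{t^2}{300}\Big).
\]
Since $kr\cot kr\le1-k^2r^2/3$, we have $r\theta\ge1-0.172t+\frac23k^2r^2>0$. So replacing $P$ by its upper bound $k\cot kr$ increases $\mathcal R[\theta]$, and
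\[
\mathcal R[\theta]\le\Theta'+\Theta^2+1+2k^2=\frac1{r^2}\Big[6-\frac{3t^2}{100}+t^2\Big(\frac17+\frac t{300}\Big)^2\Big]\le\frac6{r^2}.
\]
At $r_0$ we have $\theta>1.53/1.9>\frac45$.

For $r=r_0+s>r_0$, take $\theta=1-\delta(s)$, where $\delta=\frac15$ on $[0,1]$, $\delta=(3-s)/10$ on $[1,3]$, and $\delta=0$ afterwards. With $Z=1+P\in(0,1-\tanh\frac s2]$, Lemma \ref{app}(b) gives
\[
\mathcal R[\theta]=-\delta'+2\delta-\delta^2+2(Z-\delta)^2\le\frac6{(1.9+s)^2}\le\frac6{r^2}.
\]

(b) Take $\theta=-1/(2+6P)$ on $(0,r_*)$. Then
\[
\mathcal R[\theta]=\frac{\frac32P'+\frac14-2P-6P^2}{(1+3P)^2}+2P^2+1 .
\]
On $(0,r_0]$ we have $P'\le-\frac12-P^2$. So the fraction is at most
\[
-\frac{\frac12+2P+\frac{15}2P^2}{(1+3P)^2}=-\frac{11}{24}-\frac{(1-9P)^2}{24(1+3P)^2}.
\]
Also $r^{-2}-P^2\ge r^{-2}-k^2\cot^2kr\ge r_0^{-2}$, because $x^{-2}-\cot^2x$ decreases on $(0,\frac\pi2]$. Thus $\mathcal R[\theta]-2/r^2\le\frac{13}{24}-2/1.9^2<0$.

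On $(r_0,r_*)$, put $T=-P\in(0,\frac13)$. We have $P'\le-\frac12(1-T^2)$, so the fraction is at most
\[
-\frac12-\frac{T+\frac34T^2}{(1-3T)^2}\le-\frac12-T-6T^2 .
\]
By \eqref{tail}, $r\le1.9+2.1T$, and so $2/r^2\ge0.554-1.225T$ by convexity. Hence $\mathcal R[\theta]-2/r^2\le-0.054+0.225T-4T^2<0$.
\end{proof}

For $r\ge r_*$ we write $s=r-r_*$ and $T=-P$. Integration of \eqref{P} gives
\begin{equation}\label{bar}
1>T\ge\bar T:=\tanh\frac{s+\log2}2,\qquad e^{-s}\le\frac z{z(r_*)}\le\frac98(1-\bar T^2).
\end{equation}

\begin{lemma}\label{star}
If $\mu=0$, then $r_*>\frac32$ and $z(r_*)^2/r_*\le\frac35y(r_*)$.
\end{lemma}

\begin{proof}
We have $y\le S$. Moreover, integration by parts gives
\[
\int_0^\infty Mwz^2=\int_0^\infty M(z^2-zz'')=\frac{S^2}2+\int_0^\infty Mz'^2\ge\frac{S^2}2 .
\]
So \eqref{poh} yields $\int(z'^2-\gamma^2z^2)\le0$, where $\gamma^2=\frac23$.

Suppose that $r_*\le\frac32$. Minimizing over functions with the same boundary values, we find
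\[
\int_0^{r_*}(z'^2-\gamma^2z^2)\ge\gamma\cot(\tfrac32\gamma)\,z(r_*)^2>0.29\,z(r_*)^2 .
\]
On the other hand, \eqref{bar} gives
\[
\int_{r_*}^\infty(\gamma^2z^2-z'^2)\le z(r_*)^2\,\frac{81}{32}\int_{1/3}^\gamma(1-t^2)(\gamma^2-t^2)\,dt<0.285\,z(r_*)^2 .
\]
This is a contradiction, so $r_*>\frac32$.

By Lemma \ref{sine}, $M(r_*)\ge\frac12r_*z(r_*)^2\ge\frac34z(r_*)^2$. By \eqref{bar} and Jensen's inequality,
\[
r_*y'(r_*)\ge z(r_*)^2\int_0^\infty\frac{r_*e^{-2s}}{r_*+s}\,ds\ge\frac{r_*}{2r_*+1}z(r_*)^2\ge\frac38z(r_*)^2 .
\]
Hence $y(r_*)\ge\frac98z(r_*)^2$, and the claim follows.
\end{proof}

\section{The linear operator}

We now prove Proposition \ref{key}.

\begin{proof}[Proof of {\rm(a)}]
Put $p=\phi/z$ and $q=\psi/y$, and introduce the Wronskians $X=z^2p'$ and $Y=y^2q'$. Then
\begin{equation}\label{XY}
X'=wz^2(q-p),\qquad Y'=vz^2(q-2p).
\end{equation}
Dividing and differentiating, we obtain
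\[
\Big(\frac{X'}{wz^2}\Big)'=\frac Y{y^2}-\frac X{z^2},\qquad\Big(\frac{Y'}{vz^2}\Big)'=\frac Y{y^2}-\frac{2X}{z^2}.
\]
Let $x_1=X/z^3$ and $x_2=Y$. Since $(3z'/w)'+z=-3z(e-Ph)/w$, the system becomes
\[
\Big(\frac{z^4}wx_1'\Big)'=\frac{3z^4}w(e-Ph)\,x_1+\frac{z^3}{y^2}x_2,\qquad\Big(\frac{x_2'}{vz^2}\Big)'=\frac{x_2}{y^2}-2z\,x_1 .
\]
By Lemma \ref{eph}, it has the form required in Lemma \ref{sign}. Here
\[
Q_1=X(q-p)-\frac{3PX^2}{wz^2},\qquad Q_2=Y(q-2p).
\]
At $0$ we have $X,Y=O(r^3)$. At infinity, \eqref{asy} and $\gamma_1=\kappa\gamma_2$ show that $X,Y\to0$, $p\to\gamma_0/c$ and $q\to\gamma_2/S$. Then \eqref{XY} gives $X=O(wz^2)$. Thus $Q_1,Q_2\to0$ at both ends.

Suppose that $(\phi,\psi)\ne0$. Then $(\gamma_0,\gamma_2)\ne0$, so one of $q-p$ and $q-2p$ has a nonzero limit. By \eqref{XY}, one of $X,Y$ has no zeros near infinity. By analyticity, it has none near $0$ either. This contradicts Lemma \ref{sign}.
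\end{proof}

\begin{proof}[Proof of {\rm(b)}]
By Lemma \ref{pos}(a), we may put $x_1=\phi/\Phi_2$ and $x_2=\psi$. Then
\[
(\Phi_2^2x_1')'=\frac{l(l+1)-6}{r^2}\Phi_2^2x_1+w^2\Phi_2x_2,\qquad x_2''=\frac{l(l+1)}{r^2}x_2-2u\Phi_2x_1 .
\]
Here $Q_1=\phi\phi'-\phi^2\Phi_2'/\Phi_2$ and $Q_2=\psi\psi'$. Condition (ii) of Lemma \ref{sign} follows from regularity, \eqref{asy} and Lemma \ref{pos}(a). For a nontrivial solution, condition (i) follows from \eqref{asy} and analyticity. Hence the solution is trivial.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Consider the adjoint system
\begin{equation}\label{adj}
L_1\alpha=2u\beta,\qquad\beta''=\frac2{r^2}\beta+w^2\alpha .
\end{equation}
Volterra iteration from infinity gives a solution with $\alpha\sim e^{-r}$ and
\begin{equation}\label{beta}
\beta(r)=\int_r^\infty g(t,r)w(t)^2\alpha(t)\,dt,\qquad g(t,r)=\frac{t^3-r^3}{3rt}.
\end{equation}
The expression $\phi'\alpha-\phi\alpha'+\psi'\beta-\psi\beta'$ is constant in $r$. It defines a nondegenerate pairing between the four-dimensional solution spaces of \eqref{mode} and \eqref{adj}. The two planes of regular solutions are annihilators of each other.

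The pair $(ru',rv')$ is a regular solution of \eqref{mode}. If (c) were false, all regular solutions of \eqref{mode} would therefore grow at most polynomially. Evaluating the pairing at infinity, we would conclude that $(\alpha,\beta)$ is regular. We show that it is not.

\emph{Step 1: $\alpha>0$ on $[r_*,\infty)$.} Suppose that the largest zero $r_a$ of $\alpha$ satisfies $r_a\ge r_*$. With the notation of \eqref{bar}, let
\[
\zeta=-(s+3)z'-z=z\big((s+3)T-1\big)\ge0 .
\]
Since $L_0z=-wz$ and $L_0z'=-wzh$, we have
\begin{equation}\label{Lz}
L_1\zeta\ge L_0\zeta=wz\Big(\frac2w-1+(s+3)h\Big).
\end{equation}
Green's formula, the inequality $\zeta(r_a)\alpha'(r_a)\ge0$ and \eqref{beta} give
\begin{equation}\label{green}
\int_{r_a}^\infty\alpha L_1\zeta\le\int_{r_a}^\infty2u\zeta\beta\le\int_{r_a}^\infty w(t)^2\alpha(t)\int_{r_*}^t2u\zeta\,g(t,r)\,dr\,dt .
\end{equation}
As $T<1$, we have $2u\zeta\le(-z^2)'(s+2)/r$. The function $(s+2)g(t,r)/r$ is decreasing in $r\in[r_*,t]$, because $r_*<4$. By Lemma \ref{star}, the inner integral in \eqref{green} is thus at most
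\[
\frac{2z(r_*)^2}{r_*}\,g(t,r_*)\le\frac65\,y(t)\,g(t,r_*).
\]
Since $w^2y=wz$, we reach a contradiction between \eqref{Lz} and \eqref{green} once we show that
\begin{equation}\label{goal}
\frac2w+(s+3)h>1+\frac65g(r,r_*)\qquad\text{for }r\ge r_* .
\end{equation}

Both $y'/y^2$ and $P$ are decreasing. Hence
\[
E=\frac23\int_r^\infty\frac{z^3y'}{y^2}\le\frac{2wh}{9T}z^2\le\frac23whz^2 .
\]
This means that $\frac23w(1-h)\le1-T^2$. Also $0<h<1/r<1/(s+\frac32)$. Therefore
\[
\frac2w\ge(1-h)\Lambda(s),\qquad\Lambda(s)=\frac4{3(1-\bar T^2)}=\frac{4e^s+4+e^{-s}}6 .
\]
Finally, $g(r,r_*)=s+s^3/(3rr_*)\le s+2s^3/(9(s+\frac32))$. Now \eqref{goal} follows from Lemma \ref{app}(c) and (d), since the resulting inequality is affine in $h$.

\emph{Step 2.} If $\alpha$ has no zero in $(0,\infty)$, then \eqref{beta} shows that $\beta\ge c/r$ near $0$, and $(\alpha,\beta)$ is not regular.

Otherwise the largest zero $r_a$ is smaller than $r_*$, and $\beta(r_a)>0>\beta'(r_a)$ by \eqref{beta}. By Lemma \ref{pos}(b), we may put $x_1=\alpha/\Phi_1$ and $x_2=-\beta$ on $(0,r_a]$. Then
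\[
(\Phi_1^2x_1')'=2u\Phi_1x_2,\qquad x_2''=\frac2{r^2}x_2-w^2\Phi_1x_1,
\]
with $Q_1(r_a)=0$ and $Q_2(r_a)<0$. If $(\alpha,\beta)$ were regular, conditions (i) and (ii) of Lemma \ref{sign} would hold at $0$ as well. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Project \eqref{lin} on spherical harmonics and multiply by $r$. Each component is a regular solution of \eqref{mode} with polynomial growth, and $\gamma_1=0$ when $l\ne1$. By Proposition \ref{key}, only the components with $l=1$ survive, and they are multiples of $(ru_*',rv_*')$.
\end{proof}

\section{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\Sigma$ be the set of pairs $(\tilde u,\tau)\in(\mathcal X_r\setminus\{0\})\times[0,1]$ with $T_\tau(\tilde u)=\tilde u$. Every such $\tilde u$ is positive.

\emph{The case $\tau=1$.} We use the following known facts \cite{k,cgnt}. The equation $\Delta U-U+U^2=0$ has exactly one positive radial solution in $\R^3$ that tends to $0$. The operator $-\Delta+1-2U$ has no nontrivial decaying radial solution.

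It follows that $T_1$ has exactly one fixed point in $\mathcal X_r\setminus\{0\}$, namely $\tilde u=4\pi U/\int U^2$. A radial element $\phi$ of the kernel of $I-T_1'(\tilde u)$ satisfies $(-\Delta+1-2U)\phi=-\psi U^2$, where $\psi=\frac1{2\pi}\int\tilde u\phi$ is a constant. Hence $\phi=\psi U$. This gives $\psi=2\psi$, and so $\phi=0$.

\emph{Nondegeneracy for $\tau<1$.} Let $\phi\in\mathcal X_r$ lie in the kernel of $I-T_\tau'(\tilde u)$. Put $u=\tilde u/(1+\kappa)$ and
\[
\psi=\frac\kappa{2\pi}\int_{\R^3}u\phi+2\mathcal N(u\phi).
\]
Then $(r\phi,r\psi)$ is a regular solution of \eqref{mode} with $l=0$ and $\gamma_1=\kappa\gamma_2$. By Proposition \ref{key}(a), $\phi=0$. So $I-T_\tau'(\tilde u)$ is invertible on $\mathcal X_r$ at every point of $\Sigma$. By the implicit function theorem, the projection $\Sigma\to[0,1]$ is a local homeomorphism, with smooth local inverses.

\emph{Compactness.} Let $\tau<1$, and put $\tilde z=r\tilde u$ and $\tilde y=rV_\tau(\tilde u)$, so that $w=\tilde z/\tilde y$. The constants below do not depend on the point of $\Sigma$. We have
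\[
\tilde y(r_0)=\int_0^\infty\big[\tau r_0+(1-\tau)\min\{1,r_0/t\}\big]\tilde z(t)^2\,dt .
\]
By Lemma \ref{sine} and \eqref{decay}, this lies between two positive multiples of $\tilde z(r_0)^2$. By \eqref{ray}, $\frac32<w_0<1+\pi^2$. Hence $c\le\tilde z(r_0)\le C$.

It follows that $\tilde z\le Ce^{-r}$ and $V_\tau(\tilde u)\ge c/(1+r)$. By \eqref{poh}, $\tilde u$ is bounded in $H^1(\R^3)$. Therefore $\tilde u^2/V_\tau(\tilde u)$ is bounded in $L^3$, and $\tilde u$ is bounded in $C^{1/2}$. Together with the uniform exponential decay and the lower bound for $\tilde z(r_0)$, this shows that $\Sigma$ is compact.

Thus $\Sigma\to[0,1]$ is a finite covering. It has one point over $\tau=1$, and hence one point over every $\tau$. Finally, $S=(1+\kappa)^{-2}\int\tilde z^2\to0$ as $\kappa\to\infty$.
\end{proof}

\section{The finite-dimensional reduction}

We first treat the whole space.

\begin{proof}[Proof of Theorem \ref{th3}{\rm(a)}]
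We work with continuous radial functions and the norm $\sup e^{|x|/2}|u|$. For $u$ near $u_*$ and $0\le\varepsilon\le\frac18$, let
\[
v=\frac{e^{-\varepsilon|x|}}{4\pi|x|}*u^2\ge\frac{c\,e^{-\varepsilon|x|}}{1+|x|}.
\]
The first and second derivatives of $v$ in $(u,\varepsilon)$ are bounded functions, apart from a factor $1+|x|$ in $\partial_\varepsilon^2v$. So the map $(u,\varepsilon)\mapsto\Gamma[u^2/v]$ is $C^1$, with compact derivative in $u$. It equals $T_0$ at $\varepsilon=0$. Proposition \ref{key}(a) and the implicit function theorem give a fixed point $u_*+O(\varepsilon)$, which is positive and solves \eqref{gm}.
\end{proof}

We turn to \eqref{dom}. Writing $(A,H)(\varepsilon x)=D(u,v)(x)$ and $\Omega_\varepsilon=\Omega/\varepsilon$, we obtain
\begin{equation}\label{res}
-\Delta u+u=\frac{u^2}v\ \text{ in }\Omega_\varepsilon,\qquad\partial_\nu u=0,\qquad v(x)=\int_{\Omega_\varepsilon}\varepsilon G(\varepsilon x,\varepsilon x')u(x')^2\,dx' .
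\end{equation}
We use the standard bounds $0<G\le C|x-\xi|^{-1}$ and $|\nabla G|\le C|x-\xi|^{-2}$. We also use $G\ge c|x-\xi|^{-1}$ for $\xi$ in a compact subset of $\Omega$. All estimates below are uniform in $\xi\in\overline{\mathcal O}$.

Let $q_i=\xi_i/\varepsilon$, and let $C_i$ be the set of points of $\Omega_\varepsilon$ whose nearest centre is $q_i$. For $\mathbf u=(u_1,\dots,u_N)$ in a small fixed ball of $\mathcal X^N$ around $\mathbf u_*=(u_*,\dots,u_*)$, put $u=\sum_iu_i(\cdot-q_i)$. Define $v$ by \eqref{res}, and let $f_i=\mathbf 1_{C_i}u^2/v$. Since $v\ge c/(1+|x-q_i|)$, we have
\begin{equation}\label{f}
0\le f_i\le C(1+|x-q_i|)^{-11}.
\end{equation}

Let $\eta$ solve $\Delta\eta=\eta$ in $\Omega_\varepsilon$, with $\partial_\nu\eta=-\partial_\nu\sum_i\Gamma f_i$. The boundary data are $O(\varepsilon^{11})$, so $\eta=O(\varepsilon^{11})$ by the maximum principle. Extend $\eta$ to $\R^3$ by reflection in the boundary and a cutoff. Then $\eta(\cdot+q_1)=O(\varepsilon^5)$ in $\mathcal X$. Define
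\[
\mathcal T_i(\mathbf u)=(\Gamma f_i+\delta_{i1}\eta)(\cdot+q_i),\qquad i=1,\dots,N .
\]
A fixed point of $\mathcal T$ gives a solution of \eqref{res}, which is positive by the maximum principle.

\begin{lemma}\label{exp}
Let $V_i=\mathcal Nu_i^2$, $G_{ii}=R$, and $G_{ij}=G$ for $i\ne j$. Then, in $\mathcal X$,
\begin{equation}\label{Texp}
\mathcal T_i(\mathbf u)=\mathcal T_i^0(\mathbf u)-\varepsilon^2\,\Gamma\Big[\frac{u_i^2}{V_i^2}\,B_i(\mathbf u)\cdot x\Big]+O(\varepsilon^3),
\end{equation}
where $B_i(\mathbf u)=\sum_j\nabla_xG_{ij}(\xi_i,\xi_j)\int u_j^2$ and the map $\mathcal T^0$ preserves $\mathcal X_r^N$. Both $\mathcal T_i$ and $\mathcal T_i^0$ equal $T_0(u_i)+O(\varepsilon)$ in the $C^1$ norm with respect to $\mathbf u$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$, and let $|x|\le\delta/\varepsilon$. The products $u_i(\cdot-q_i)u_j(\cdot-q_j)$ with $i\ne j$, and the parts of the $u_j^2$ at distance more than $2\delta/\varepsilon$ from their centres, contribute $O(\varepsilon^6)$ to $v$. In the remaining integrals we expand $G_{ij}$ and the hyperbolic cosine by Taylor's formula. This gives
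\[
v(q_i+x)=V_i(x)+\varepsilon a_i+\varepsilon^2\big(b_i(x)+B_i\cdot x\big)+O\big(\varepsilon^3(1+|x|)^2\big),
\]
where $a_i=\sum_jG_{ij}(\xi_i,\xi_j)\int u_j^2$ and
\[
b_i(x)=\sum_j\nabla_\xi G_{ij}(\xi_i,\xi_j)\cdot\int x'u_j^2\,dx'+\frac1{8\pi D}\int|x-x'|u_i^2\,dx' .
\]
Define
\[
\mathcal T_i^0(\mathbf u)=\Gamma\Big[u_i^2\Big(\frac1{V_i}-\frac{\varepsilon a_i+\varepsilon^2b_i}{V_i^2}+\frac{\varepsilon^2a_i^2}{V_i^3}\Big)\Big].
\]
This map preserves radial symmetry.

For $|x|\le\delta/\varepsilon$ we have $u(q_i+x)=u_i(x)+O(\varepsilon^6)$, and both $v(q_i+x)$ and $V_i(x)$ are at least $c/(1+|x|)$. Expanding $1/v$, we find that the sources on the two sides of \eqref{Texp} differ by $O(\varepsilon^3(1+|x|)^{-6})$. For $|x|>\delta/\varepsilon$, each source term is $O(\varepsilon^5(1+|x|)^{-6})$, by \eqref{f} and the decay of $u_i$. This proves \eqref{Texp}.

The derivative in $\mathbf u$ replaces one factor $u_j$ by a function of $\mathcal X$, or multiplies a term by a bounded ratio such as $\mathcal N(u_i\phi_i)/V_i$. So the same estimates apply to it.
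\end{proof}

Let $\mathcal X_\perp=\{\phi\in\mathcal X:\int\phi\nabla u_*=0\}$. Note that $\mathcal X_r\subset\mathcal X_\perp$.

\begin{proposition}\label{red}
For small $\varepsilon$ and $\xi\in\overline{\mathcal O}$, the problem
\begin{equation}\label{proj}
u_i-\mathcal T_i(\mathbf u)=\Gamma[w_*^2\,c_i\cdot x],\qquad u_i\in\mathcal X_\perp,\quad c_i\in\R^3,\quad i=1,\dots,N,
\end{equation}
has a unique solution near $(\mathbf u_*,0)$. It depends continuously on $\xi$, and
\begin{equation}\label{c}
\mathbf u=\mathbf u_*+O(\varepsilon),\qquad c_i=\varepsilon^2\big(2\pi S_*\nabla_{\xi_i}\Xi(\xi)+O(\varepsilon)\big).
\end{equation}
\end{proposition}

\begin{proof}
Consider the map
\[
(\phi,c)\mapsto\phi-T_0'(u_*)\phi-\Gamma[w_*^2\,c\cdot x]
\]
from $\mathcal X_\perp\times\R^3$ to $\mathcal X$. It is Fredholm of index $0$. If $(\phi,c)$ is in its kernel, then $\phi$ and $\psi=2\mathcal N(u_*\phi)-c\cdot x$ solve \eqref{lin}. By Theorem \ref{th2}, $c=0$ and $\phi=0$. So the map is an isomorphism.

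By Lemma \ref{exp} and the contraction principle, \eqref{proj} has a unique solution near $(\mathbf u_*,0)$. Moreover, the distance from it to any nearby pair is bounded by a constant times the residual of that pair. The map $\mathcal T$ is continuous in $\xi$, by \eqref{f} and dominated convergence, and hence so is the solution.

Since $I-T_0'(u_*)$ is invertible on $\mathcal X_r$, the map $\mathcal T^0$ has a radial fixed point $\bar{\mathbf u}=\mathbf u_*+O(\varepsilon)$. By \eqref{Texp}, $\bar{\mathbf u}$ and $\bar c_i=\varepsilon^2B_i(\mathbf u_*)$ solve \eqref{proj} up to $O(\varepsilon^3)$. Finally, $\int u_*^2=4\pi S_*$ and the symmetry of $G$ give $B_i(\mathbf u_*)=2\pi S_*\nabla_{\xi_i}\Xi$.
\end{proof}

\section{Solving the reduced problem}

\begin{proof}[Proof of Theorem \ref{th3}{\rm(b)}]
By \eqref{c}, the continuous map $\xi\mapsto\varepsilon^{-2}(c_1,\dots,c_N)$ converges uniformly on $\overline{\mathcal O}$ to $2\pi S_*\nabla\Xi$. For small $\varepsilon$ it therefore has nonzero degree, and it vanishes at some $\xi^\varepsilon\in\mathcal O$. There $\nabla\Xi=O(\varepsilon)$, and $\mathbf u$ is a fixed point of $\mathcal T$. The expansions of $A$ and $H$ follow from \eqref{c} and \eqref{res}.
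\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}{\rm(c)}]
We use the standard boundary behaviour of the Neumann Green function. After rescaling near a boundary point, it converges in $C^1_{\rm loc}$, off the diagonal, to the half-space function $\frac1{4\pi}(|x-\xi|^{-1}+|x-\bar\xi|^{-1})$, where $\bar\xi$ is the mirror image of $\xi$. The regular parts converge as well. In particular, $\Xi\to+\infty$ at $\partial\mathcal F_N$.

We claim that the critical points of $\Xi$ form a compact set. Otherwise there is a sequence of them along which the least of the numbers $|\xi_i-\xi_j|$ and $\operatorname{dist}(\xi_i,\partial\Omega)$ tends to $0$. Rescale by this number, around a point $\xi_i$ which realizes it. By the bound for $\nabla G$, the points that go to infinity do not contribute to the limit. The others converge, along a subsequence, to a critical point of
\[
\sum_{i\ne j}|x_i-x_j|^{-1}\ \text{ in }\R^3,\qquad\text{or}\qquad\sum_{i\ne j}|x_i-x_j|^{-1}+\sum_{i,j}|x_i-\bar x_j|^{-1}\ \text{ in a half-space}.
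\]
In the first case there are at least two points. Both functions are then positive and homogeneous of degree $-1$, so they have no critical points. This proves the claim.

For large $t$, the set $\{\Xi\le t\}$ is thus a compact manifold with boundary and a deformation retract of $\mathcal F_N$. Let $\mathcal O=\{\Xi<t\}$. By the Poincar\'e--Hopf theorem, $\deg(\nabla\Xi,\mathcal O,0)$ equals the Euler characteristic of $\mathcal F_N$. The projection $\mathcal F_{j+1}\to\mathcal F_j$ is a fibre bundle whose fibre is $\Omega$ with $j$ points removed \cite{fn}. This fibre has Euler characteristic $\chi+j$. Hence the degree is $\chi(\chi+1)\cdots(\chi+N-1)$.
\end{proof}

\section{Appendix}

Here we check the elementary inequalities used above. The functions $J$, $\delta$ and $\Lambda$ are those of Lemma \ref{mono}, Lemma \ref{pos} and Section 6.

\begin{lemma}\label{app}
Let $s\ge0$.
\begin{itemize}
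\item[(a)] $J'(0)>\frac98$, and $J(\vartheta)>\sin\vartheta$ for $0<\vartheta\le\frac\pi2$.
\item[(b)] If $0\le Z\le1-\tanh\frac s2$, then $W:=-\delta'+2\delta-\delta^2+2(Z-\delta)^2$ satisfies $(1.9+s)^2W<6$.
\item[(c)] $\Lambda(s)>1+\frac65s+\frac8{45}s^3$.
\item[(d)] $(s+\frac12)\Lambda(s)+s+3>(s+\frac32)(1+\frac65s)+\frac4{15}s^3$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the symmetry $t\mapsto\pi-t$,
\[
J'(0)=\int_0^\pi\frac{\pi\sin^2t}{2t(\pi-t)}\,dt\ge\frac2\pi\int_0^\pi\Big(1+\Big(\frac{2t}\pi-1\Big)^2\Big)\sin^2t\,dt=\frac43-\frac2{\pi^2}>\frac98 .
\]
Also $J(0)=0$ and $J''=-\sin^2\vartheta/\vartheta\ge-\sin\vartheta$.

(b) On $[0,1]$ we have $|Z-\delta|\le0.8-\frac s2+\frac{s^2}{24}$. So $W\le1.64-1.6s+0.64s^2-0.08s^3$, and
\[
(1.9+s)^2W\le5.93+0.46s-1.25s^2<6 .
\]
The function $1-\tanh\frac s2$ is convex, and at $s=1,2,3$ it is less than $0.54$, $0.24$, $0.1$.

For $s=1+t$ with $0\le t\le1$, this gives $|Z-\delta|\le0.34-0.2t$. So $W\le0.6912-0.432t+0.07t^2$, and
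\[
(2.9+t)^2W\le5.82+0.38t-1.15t^2<6 .
\]
For $s=2+t$ with $0\le t\le1$, it gives $|Z-\delta|\le0.14$. So $W\le0.34-0.2t$, and $(3.9+t)^2W\le5.2$. For $s\ge3$ we have $W\le8e^{-2s}$, and $(1.9+s)^2W<1$.

(c) All Taylor coefficients of $\Lambda$ are positive, so
\[
\Lambda\ge\frac32+\frac s2+\frac{5s^2}{12}+\frac{s^3}{12}+\frac{5s^4}{144}.
\]
The difference of the two sides is therefore at least
\[
\frac12-\frac7{10}s+s^2\Big(\frac5{12}-\frac{17s}{180}+\frac{5s^2}{144}\Big)\ge0.5-0.7s+0.35s^2>0 .
\]

(d) By the same expansion, the difference is at least $2.25-0.05s-0.5s^2+0.19s^3$. This is positive for $s\ge3$. It is also positive for $s\le3$, because $0.5s^2-0.19s^3<0.52$.
\end{proof}

\end{document}
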